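\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\MM}{\mathbb M}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fH}{\mathfrak H}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\glh}{\widehat{\mathfrak{gl}}}
\newcommand{\slh}{\widehat{\mathfrak{sl}}}
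\newcommand{\sE}{\mathsf E}
\newcommand{\la}{\lambda}
\newcommand{\bla}{\boldsymbol\lambda}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sch}{sch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\pagestyle{plain}

\title{Chiral differential operators on Grassmannians and $(0,2)$ triality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gadde, Gukov and Putrov predicted that the chiral algebra of two-dimensional $(0,2)$ supersymmetric QCD is an explicit sum of integrable modules over three affine Lie algebras, and that it is shared by three sigma models on different Grassmannians. We prove the additive form of this prediction for all ranks. The cohomology of the sheaf of chiral differential operators contains each predicted module exactly once and no other integrable module. We construct an instanton differential that cancels all the remaining composition factors. The corrected cohomology, with its grading by R-charge, is invariant under triality, and it vanishes exactly when supersymmetry is expected to be broken.
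\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sheaves}\label{intro-sheaves}
Sheaves of chiral differential operators (CDO) were introduced in \cite{MSV,GMS}. Witten \cite{W}, see also \cite{T}, identified their cohomology with the perturbative chiral algebra of a $(0,2)$ sigma model. Instantons are expected to change this cohomology, and the change may be large.

Here is an example. On $\PP^1$, glue the $\beta\gamma$-system and six charged free fermions so that the fermions become sections of $\cO(1)^{\oplus 6}$ and of its dual. The global sections of the resulting sheaf contain $\slh_2$ at level $1$. According to \cite{GGP2}, the true chiral algebra of this model consists of integrable level $1$ modules over affine $E_6$. The sheaf cohomology is not even $\slh_2$-integrable: a product of two fermions is a section of $\cO(2)$, and such sections give highest weight vectors of weight $2$.

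The example belongs to a family found by Gadde, Gukov and Putrov \cite{GGP1}. Fix non-negative integers $N_1,N_2,N_3,N$ with
\begin{equation}\label{ranks}
N_1+N_2+N_3=2N,\qquad N_1<N,\qquad N_3<N,
\end{equation}
and put $k=N-N_1$, $l=N-N_3$, $n=k+l=N_2$. The gauge theory $\mathcal T_{N_1N_2N_3}$ of \cite{GGP1,GGP2} has a phase described by the sigma model with target and fermion bundle
\begin{equation}\label{model}
X=\Gr(k,n),\qquad E=\cS^{\oplus N_1}\oplus\cQ^{\oplus N_3}\oplus\det\cS\oplus\det\cQ ,
\end{equation}
where $\cS$ and $\cQ$ are the tautological bundles. The corresponding CDO $\cD$ carries an action of
\[
\fH=\glh_{N_1}\oplus\glh_{N_2}\oplus\glh_{N_3},
\]
with $\slh_{N_i}$ at level $N-N_i$. The middle summand moves the points of $X$, and the other two act on the fermions.

Suppose that $N_2<N$ too. \emph{Triality} is the prediction that a cyclic permutation of $N_1,N_2,N_3$ does not change the theory at low energies. It does change the geometry: the triple $(3,4,5)$ gives the targets $\PP^3$, $\Gr(2,5)$ and $\PP^2$.

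The common answer is proposed in \cite[(3.19)]{GGP2}. It is a sum of integrable $\fH$-modules tensored with modules over the Kazama--Suzuki coset $U(N)/\prod_iU(N-N_i)$, the two being paired by level-rank duality. The chiral algebra retains only the chiral primaries of the coset. These are labeled by decompositions of $\ZZ/N$ into three subsets of sizes $N-N_i$, cf.\ \cite{LVW}, and level-rank duality replaces a subset with its complement. We arrive at the following explicit form of the proposal.

Let $\bla=(\la^1,\la^2,\la^3)$, $\la^i\in\ZZ^{N_i}$, be the highest weight of an integrable irreducible $\fH$-module $\LL(\bla)$. Write it as one sequence $(\la_1,\dots,\la_{2N})$. Say that $\bla\in\Sigma$ if each residue modulo $N$ occurs exactly twice among the numbers $\la_j-j$. The predicted space of chiral states is
\begin{equation}\label{prediction}
\bigoplus_{\bla\in\Sigma}\LL(\bla).
\end{equation}
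The set $\Sigma$ visibly has cyclic symmetry. No physics will be used in the proofs.

\subsection{Cohomology}
It was shown in \cite{GGP1} that the three elliptic genera coincide, and the case $N_1=N_2=N_3=2$ was studied in detail in \cite{GGP2}. Guo, Jia and Sharpe \cite{GJS} went beyond Euler characteristics. In three examples they computed the Ramond states of lowest energy and found that the sheaf cohomology is \emph{not} invariant under triality. They observed that the states that match are integrable while the others come in canceling pairs, and they conjectured that the latter disappear at low energies. Our first result establishes this picture, in the vacuum sector, for all ranks and all conformal weights.

\bigskip
{\it The integrable composition factors of $H^\bullet(X,\cD)$ are the modules $\LL(\bla)$, $\bla\in\Sigma$, each taken once. All other composition factors cancel in pairs.}
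\bigskip

The cancellation is produced by a differential. The cohomology of $\cD$ is computed by the Cousin complex, whose terms are indexed by the $k$-element subsets of $\{1,\dots,n\}$. Its differential is $d_1+\cdots+d_{n-1}$, where $d_i$ replaces $i$ with $i+1$. Since $\cD$ is a sheaf of vertex algebras, one can combine a cyclic permutation of the coordinates with spectral flow. This gives an operator that takes $d_i$ to $d_{i+1}$, and so produces one more map, $d_n$, which replaces $n$ with $1$. It has cohomological degree $1-n$, the degree of a one-instanton correction. The second result is as follows.

\bigskip
{\it The operator $d_1+\cdots+d_n$ is a differential, and its cohomology is \eqref{prediction}. In particular, this cohomology is invariant under triality, together with its grading by R-charge, and it is zero if and only if $N_2>N_1+N_3$.}
\bigskip

The last inequality describes the region where \cite{GGP1} predicts the breaking of supersymmetry. Precise statements are in sect.~\ref{results}.

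Two limitations should be stated. As in \cite{GJS}, only the additive structure is considered: we compute a graded $\fH$-module and do not compare operator products. Also, $d_n$ is defined algebraically and is not derived from a path integral. This second point does not affect the answer, because \emph{every} $\fH$-linear correction with integrable cohomology leads to \eqref{prediction}, see Theorem~\ref{main}(2).

Several earlier ideas enter the proof. Sheaves of Wakimoto modules, and the passage to their classical top component, were used at the critical level in \cite{ACM}; their Cousin complexes appear in \cite{AM}. Two-sided resolutions of integrable modules by Wakimoto modules are due to Feigin and Frenkel \cite{FF} and Bernard and Felder \cite{BF}, see \cite{A} for the general theory, and the summands of our complex are their relatives. The cyclic symmetry is a chiral counterpart of the one known in quantum cohomology \cite{Se,P}. Instanton corrections to CDO without fermions were studied by physical methods in \cite{W,TY,Y}.

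\section{Preliminaries}

The ground field is $\CC$, and the integer $N\geq1$ is fixed. A morphism of modules over a vertex superalgebra is a linear map that commutes with all modes $a_{(r)}$; it is not required to be even. For $\la\in\ZZ^m$ we write $|\la|=\sum_j\la_j$.

\subsection{Affine algebras}\label{affine}
Let $\glh_m$ be defined by $[x_r,y_s]=[x,y]_{r+s}+r\delta_{r,-s}B_m(x,y)$, where $x,y\in\gl_m$ and
\begin{equation}\label{form}
B_m(x,y)=(N-m)\tr xy+\tr x\,\tr y .
\end{equation}
It consists of $\slh_m$ at level $N-m$ and a Heisenberg algebra of level $Nm$, in agreement with \cite[(3.1)]{GGP2}. We allow $m=0$. For $m\ge 2$ the Chevalley generators are
\[
e_i=(E_{i,i+1})_0,\quad f_i=(E_{i+1,i})_0\quad(i<m),\qquad e_m=(E_{m1})_1,\quad f_m=(E_{1m})_{-1}.
\]
A module is \emph{integrable} if they act locally nilpotently.

Let $\rho$ be the half sum of the positive roots. For $\la\in\ZZ^m$ put
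\[
\Delta_m(\la)=\frac{(\la,\la+2\rho)}{2N}.
\]
If $\la\in\ZZ^a$ and $\mu\in\ZZ^b$, then
\begin{equation}\label{concat}
\Delta_{a+b}(\la,\mu)=\Delta_a(\la)+\Delta_b(\mu)+\frac{b|\la|-a|\mu|}{2N}.
\end{equation}
Denote by $\MM_m(\la)$ the Verma module and by $\LL_m(\la)$ its irreducible quotient. We grade them by the Sugawara operator $L_0$, so the highest weight vector has degree $\Delta_m(\la)$. Then $\ch\MM_m(\la)=e^\la q^{\Delta_m(\la)}/D_m$, where
\[
D_m=\prod_{r\geq1}(1-q^r)^m\prod_{i<j}(1-q^{r-1}e^{\epsilon_j-\epsilon_i})(1-q^re^{\epsilon_i-\epsilon_j}).
\]
The module $\LL_m(\la)$ is integrable if and only if $\la$ belongs to
\[
P_m=\{\la\in\ZZ^m:\ \la_1\geq\cdots\geq\la_m\geq\la_1-(N-m)\}.
\]
In other words, the numbers $\la_j-j$ must strictly decrease and differ from one another by less than $N$. Note that $P_m=\emptyset$ if $m>N$.

The affine Weyl group $\widehat S_m$ has the dot action on $\ZZ^m$. It permutes the numbers $\la_j-j$ and adds to them multiples of $N$ with zero sum. We will use two classical facts.

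\smallskip
(a) The Weyl--Kac formula \cite{K}: $\ch\LL_m(\la)=\sum_{y\in\widehat S_m}\sgn(y)\ch\MM_m(y\cdot\la)$ for $\la\in P_m$.

(b) The linkage principle \cite{KK}: each irreducible subquotient of $\MM_m(\la)$, $\la\in\ZZ^m$, is isomorphic as a graded module to $\LL_m(\nu)$ for some $\nu\in\widehat S_m\cdot\la$.
\smallskip

Call a graded module $M$ with weights in $\ZZ^m$ \emph{bounded} if, for each $\Delta$, its part of degree $\leq\Delta$ lies in the BGG category of $\gl_m$. The irreducible subquotients of $M$ are modules $\LL_m(\la)$, possibly with shifted grading. Their multiplicities are defined by local composition series \cite[\S 9.6]{K}; they are finite, additive, and determined by $\ch M$. Let $\cO_m$ be the category of bounded modules in which no shift occurs. On such a module the degree is the generalized eigenvalue of $L_0$, so all submodules and all morphisms are graded.

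\subsection{Free fields}

\subsubsection{The $\beta\gamma$-system}
Given a finite index set, let $\cB$ be the vertex algebra generated by the fields $\beta_\iota(z)=\sum_r\beta_{\iota,r}z^{-r-1}$ and $\gamma_\iota(z)=\sum_r\gamma_{\iota,r}z^{-r}$ of degrees $1$ and $0$, the only non-zero brackets being $[\beta_{\iota,r},\gamma_{\iota,-r}]=1$. Regard the $\gamma_{\iota,0}$ as coordinates on an affine space $U$. Then $\cD^{ch}_U=\cO_U\otimes_{\cO(U)}\cB$ is a sheaf of vertex algebras \cite{MSV}.

For a set of indices $J$, let $\cB^J$ be the irreducible $\cB$-module generated by a vector that is annihilated by all positive modes, by $\gamma_{\iota,0}$ for $\iota\in J$, and by $\beta_{\iota,0}$ for $\iota\notin J$. The local cohomology of $\cD^{ch}_U$ along the subspace $\{\gamma_\iota=0,\ \iota\in J\}$ is concentrated in degree $|J|$, where it equals $\cB^J$. The generator is the class of $\prod_{\iota\in J}\gamma_\iota^{-1}$.

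\subsubsection{Fermions}
For a finite-dimensional space $W$, let $F(W)$ be the free fermion vertex superalgebra generated by $W\oplus W^*$ in degree $1/2$. The parity of a vector is twice its degree. A Lie algebra acting on $W$ gives currents in $F(W)$ of level $\tr_W xy$. Every irreducible $F(W)$-module is isomorphic to $F(W)$.

\subsection{Spectral flow}\label{flow}
Let $V$ be a vertex superalgebra with grading bounded below. Let $h\in V$ be an even Heisenberg vector of degree $1$ such that $h_0$ is semisimple with integer eigenvalues. By a theorem of Li \cite{Li}, any $V$-module $M$ has another module structure, $\sigma^hM$, in which $a\in V$ acts by the field
\[
a^\sigma(z)=Y(\Phi(z)a,z),\qquad \Phi(z)=z^{h_0}\exp\Big(-\sum_{r\geq1}\frac{h_r}{r}(-z)^{-r}\Big).
\]
The functor $\sigma^{-h}$ is inverse to $\sigma^h$. If $h_0a=ca$ and $h_ra=0$ for $r>0$, then $a^\sigma(z)=z^ca(z)$. If $a$ has degree $1$, $h_0a=0$ and $h_1a=c\in\CC$, then $a^\sigma(z)=a(z)+cz^{-1}$. The translation operator of $\sigma^hV$ is $\partial+h_{-1}$.

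The substitution $\gamma_\iota(z)\mapsto z\gamma_\iota(z)$, $\beta_\iota(z)\mapsto z^{-1}\beta_\iota(z)$ with $\iota\notin J$ turns $\cB^J$ into $\cB^{J\cup\{\iota\}}$. Any spectral flow of $F(W)$ is irreducible, hence isomorphic to $F(W)$.

\section{Level-rank duality}

We need the following form of level-rank duality. It is known, cf.\ \cite{H,NS}; we give a proof because the exact values of the central characters matter.

Let $a+b=N$. Consider the $GL_a\times GL_b$-module
\[
W_{a,b}=\big(\CC^a\otimes(\CC^b)^*\big)\oplus\big(\det\CC^a\otimes\det\CC^b\big).
\]
The mixed terms in its trace form cancel, and what remains is $B_a\oplus B_b$. Thus $\glh_a\oplus\glh_b$ acts on $F(W_{a,b})$. Put
\[
\Xi=\{\eta\in\ZZ^N:\ \text{the numbers }\eta_j-j\text{ are distinct modulo }N\}.
\]

\begin{prop}\label{levelrank}
As a graded module, $F(W_{a,b})$ is the direct sum of the modules $\LL_a(\la)\otimes\LL_b(\mu)$ over all $(\la,\mu)\in(P_a\times P_b)\cap\Xi$.
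\end{prop}

\begin{proof}
Let $\one=(1,\dots,1)$. Each $\eta\in\Xi$ is uniquely written as $y\cdot0+t\one$ with $y\in\widehat S_N$ and $t\in\ZZ$, and then $\Delta_N(\eta)=\Delta_N(y\cdot0)+t^2/2$. Put $\sgn(\eta)=(-1)^t\sgn(y)$. The character of $\LL_N(0)$ is $\prod_r(1-q^r)^{-1}$. The Weyl--Kac formula for this module, multiplied by the Jacobi triple product, reads
\[
\sum_{\eta\in\Xi}\sgn(\eta)e^\eta q^{\Delta_N(\eta)}
=D_N\prod_{r\geq1}(1-q^{r-1/2}e^{\one})(1-q^{r-1/2}e^{-\one}).
\]
Substitute $e^{(\la,\mu)}\mapsto q^{-(b|\la|-a|\mu|)/2N}e^{(\la,\mu)}$. This fixes $e^{\one}$, $D_a$ and $D_b$, and multiplies $e^{\epsilon_i-\epsilon_j}$, $i\leq a<j$, by $q^{-1/2}$. The right hand side becomes $D_aD_b$ times the supercharacter of $F(W_{a,b})$. On the left, $\Delta_N$ becomes $\Delta_a+\Delta_b$ by \eqref{concat}.

The group $\widehat S_a\times\widehat S_b$ acts freely on $\Xi$, and each orbit meets $P_a\times P_b$ once. Therefore
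\[
\sch F(W_{a,b})=\sum_{(\la,\mu)\in(P_a\times P_b)\cap\Xi}\pm\ch\LL_a(\la)\ch\LL_b(\mu).
\]
Parity is determined by degree, so nothing cancels in the supercharacter. Finally, $F(W_{a,b})$ is unitary, hence completely reducible.
\end{proof}

\section{Sheaves of Wakimoto modules}

Fix the data \eqref{ranks}. Let $G=GL_n$ and $\fg=\gl_n$. Let $P\subset G$ be the group of block lower triangular matrices with Levi factor $L=GL_k\times GL_l$. Then $X=G/P$ is the Grassmannian of $k$-planes in $(\CC^n)^*$, and the $L$-modules $\CC^k$ and $\CC^l$ give the bundles $\cS^*$ and $\cQ^*$. We write $\widehat\fg=\glh_n$ and $\widehat\fl=\glh_k\oplus\glh_l$.

\subsection{Construction}

\subsubsection{The big cell}
Let $U\subset X$ be the orbit of the base point under the upper block unipotent group. Let $\cB$ be the $\beta\gamma$-system indexed by the pairs $i\leq k<j$, and denote the currents of $\widehat\fl$ by $\sE_{ii'}$, $\sE_{jj'}$. By a theorem of Feigin and Frenkel \cite{FF}, \cite[sect.~6.3]{F}, for any smooth $\widehat\fl$-module $M$ the formulas
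\begin{equation}\label{wakimoto}
\begin{aligned}
E_{ij}&=\beta_{ij},\\
E_{ii'}&=-\textstyle\sum_j{:}\gamma_{i'j}\beta_{ij}{:}+\sE_{ii'},\qquad
E_{jj'}=\textstyle\sum_i{:}\gamma_{ij}\beta_{ij'}{:}+\sE_{jj'},\\
E_{ji}&=-\textstyle\sum_{i',j'}{:}\gamma_{ij'}\gamma_{i'j}\beta_{i'j'}{:}
+\sum_{i'}\gamma_{i'j}\sE_{i'i}-\sum_{j'}\gamma_{ij'}\sE_{jj'}+(N-n)\partial\gamma_{ij},
\end{aligned}
\end{equation}
where $i,i'\leq k<j,j'$, define an action of $\widehat\fg$ on $\cB\otimes M$. The levels match as that theorem requires, because $B_m$ is $N\tr xy$ minus one half of the Killing form.

\subsubsection{Gluing}
We globalize by Harish-Chandra descent, cf.\ \cite{MSV}. Suppose that $M$ is graded and that its part of degree $\leq\Delta$ is a finite-dimensional rational $L$-module for each $\Delta$. Let $\widehat M$ be obtained from $\cB\otimes M$ by completing each graded component at $\gamma_0=0$. The Lie algebra $\fg$ acts on $\widehat M$ by zero modes.

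A graded component of $\widehat M$ is the product of the eigenspaces of $\sum_{i\leq k}E_{ii}$. These are finite-dimensional $L$-modules, the eigenvalues are bounded above, and the operators $E_{ji}$ lower them. Hence the action of $\operatorname{Lie}P$ integrates to $P$.

Define a graded sheaf $\cW(M)$ on $X$. A homogeneous section over $V\subset X$ is a regular function $s$ on the preimage of $V$ in $G$, with values in a graded component of $\widehat M$, such that
\[
s(gp)=p^{-1}s(g)\quad(p\in P),\qquad \tfrac{d}{dt}\big|_{t=0}s(ge^{tx})=-x_0s(g)\quad(x\in\fg).
\]
This sheaf is $G$-equivariant. The algebra $\widehat\fg$ acts on it by $(x_rs)(g)=(\Ad(g^{-1})x)_r\,s(g)$, and the zero modes give the differential of the $G$-action.

Over $U$ the conditions say that the restriction of $s$ to the unipotent group is the Taylor series of its value at $\gamma_0=0$. Therefore
\begin{equation}\label{local}
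\cW(M)|_U=\cD^{ch}_U\otimes M,
\end{equation}
with the action \eqref{wakimoto}.

\begin{lem}\label{coherent}
Each graded component of $\cW(M)$ has a finite $G$-invariant filtration whose quotients are homogeneous vector bundles. In particular, its cohomology is finite-dimensional.
\end{lem}

\begin{proof}
Filter $\widehat M$ by the number of factors $\beta_{ij,r}$, $r<0$. The operators $\gamma_{ij,r}$, $r>0$, decrease this number. By \eqref{wakimoto}, each $x_0$ preserves the filtration, and on the quotients it satisfies the Leibniz rule with respect to functions of $\gamma_0$. Evaluation at $\gamma_0=0$ then identifies the corresponding quotients of $\cW(M)$ with the bundles associated to finite-dimensional $P$-modules.
\end{proof}

For $\mu=(\mu',\mu'')\in P_k\times P_l$ put
\[
\cW_\mu=\cW\big(\LL_k(\mu')\otimes\LL_l(\mu'')\big),
\]
and shift the grading so that the top component, that is, the one of lowest degree, has degree $\Delta_n(\mu)$. By \eqref{wakimoto}, this component is the irreducible homogeneous bundle $\cV_\mu$ with highest weight $\mu$.

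\subsection{The Cousin complex}\label{cousin}
For a $k$-element subset $I\subset\{1,\dots,n\}$, let $w_I$ be the permutation that maps $\{1,\dots,k\}$ onto $I$ and increases on both blocks. Regard it as an element of $G$ and use it to transport \eqref{local} to the chart $U_I=w_IU$. The coordinates on $U_I$ are $\gamma_{ij}$, $i\in I$, $j\notin I$, and $\gamma_{ij}$ has weight $\epsilon_j-\epsilon_i$. The Schubert cells are
\[
X_I=\{\gamma_{ij}=0\text{ for }i>j\}\subset U_I .
\]
Let $J(I)$ be the set of pairs $(i,j)$ with $i\in I$, $j\notin I$, $i>j$. The codimension of $X_I$ is $\ell(I)=|J(I)|$.

The local cohomology of $\cW(M)$ along $X_I$ is concentrated in degree $\ell(I)$, where it equals
\[
C_I(\cW(M))=\cB^{J(I)}\otimes M .
\]
Hence $H^\bullet(X,\cW(M))$ is computed by the Cousin complex $\bigoplus_IC_I(\cW(M))$, see \cite{Ke}. Its differential is
\[
d_{cl}=d_1+\cdots+d_{n-1}.
\]
Here $d_i$ is zero on $C_I$ unless $i\in I$ and $i+1\notin I$. In that case, let $I'$ be obtained from $I$ by replacing $i$ with $i+1$; then $d_i:C_I\to C_{I'}$ is the boundary map for the closed subset $X_{I'}$ of $X_I\cup X_{I'}$. Every endomorphism of the sheaf acts on the complex and commutes with each $d_i$.

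\subsection{Integrable composition factors}

\begin{thm}\label{bott}
Let $\mu\in P_k\times P_l$.

(1) The modules $H^i(X,\cW_\mu)$ belong to $\cO_n$.

(2) Let $\la\in P_n$. The multiplicity of $\LL_n(\la)$ in $H^i(X,\cW_\mu)$ is $1$ if $\mu=w\cdot\la$ for a permutation $w$ of length $i$, and is $0$ otherwise.
\end{thm}

\begin{proof}
The generator of $\cB^{J(I)}$ has weight $w_I\rho-\rho$. The Weyl--Kac formula for $\widehat\fl$ and \eqref{concat} give
\[
\ch C_I(\cW_\mu)=\sum_{y\in\widehat S_k\times\widehat S_l}\sgn(y)\ch\MM_n(w_Iy\cdot\mu).
\]
By the linkage principle, every irreducible subquotient of $C_I(\cW_\mu)$ is $\LL_n(\la)$ with $\la\in\widehat S_n\cdot\mu$ and with unshifted grading. The same then holds for the cohomology. This proves (1).

Let $\la\in P_n$ occur. Then $\Delta_n(\la)\geq\Delta_n(\mu)$, and $\mu+\rho$ is a permutation of $\xi+N\alpha$, where $\xi=\la+\rho$, $\alpha\in\ZZ^n$, $\sum_j\alpha_j=0$. The entries of $\xi$ differ by less than $N$. So if $\alpha\neq0$, then
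\[
-2(\xi,\alpha)<N\sum_j\max(\alpha_j,-\alpha_j)\leq N(\alpha,\alpha),
\]
and $\Delta_n(\mu)-\Delta_n(\la)=(\xi,\alpha)+N(\alpha,\alpha)/2>0$. Hence $\alpha=0$, $\mu\in S_n\cdot\la$, and $\Delta_n(\la)=\Delta_n(\mu)$.

When $\Delta_n(\la)=\Delta_n(\mu)$, the multiplicity of $\LL_n(\la)$ is that of the irreducible $G$-module with highest weight $\la$ in the component of degree $\Delta_n(\mu)$. This component is $H^i(X,\cV_\mu)$, and Bott's theorem \cite{B} finishes the proof.
\end{proof}

\subsection{The sheaf $\cD$}\label{thesheaf}
Put
\[
F=F(W_{N_1,k})\otimes F(W_{l,N_3}),\qquad \cD=\cW(F).
\]
The zero modes are derivations of $\cB\otimes F$, so $\cD$ is a $G$-equivariant sheaf of vertex superalgebras. It is locally a $\beta\gamma$-$bc$ system, its degree $0$ component is $\cO_X$, and its degree $1/2$ component is $E\oplus E^*$. This is the CDO of the model \eqref{model}, in the sense of \cite{GMS}.

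The currents of $\widehat\fg$ are global sections of $\cD$. So are those of $\glh_{N_1}$ and $\glh_{N_3}$, because they commute with $\widehat\fl$. Thus $\fH$ acts on $\cD$, and Proposition~\ref{levelrank} gives
\begin{equation}\label{decomp}
\cD=\bigoplus\LL_{N_1}(\la^1)\otimes\cW_\mu\otimes\LL_{N_3}(\la^3).
\end{equation}
The sum is over all $\la^1\in P_{N_1}$, $\mu\in P_k\times P_l$, $\la^3\in P_{N_3}$ such that
\begin{equation}\label{halves}
(\la^1,\mu')\in\Xi,\qquad(\mu'',\la^3)\in\Xi .
\end{equation}

Consider the current
\[
\varpi=\frac1N\Big(l\sum_{i\leq k}\sE_{ii}-k\sum_{j>k}\sE_{jj}\Big)\in F.
\]
It does not extend to a global section, but its zero mode $\varpi_0$ commutes with $\widehat\fl$ and therefore acts on $\cD$. On a summand of \eqref{decomp} it is the scalar $(l|\mu'|-k|\mu''|)/N$. Define the \emph{conformal weight} $\Delta$ and the \emph{R-charge} $R$, on the Cousin complex and on its cohomology, by
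\[
\Delta=\deg+\tfrac12\varpi_0,\qquad R=\ell+\varpi_0,
\]
where $\ell$ is the cohomological degree. By \eqref{concat}, $\Delta$ agrees with the grading on the right hand side of \eqref{decomp}. The total parity is
\begin{equation}\label{parity}
\ell+2\deg\equiv2\Delta-R\pmod 2 .
\end{equation}

\section{The instanton differential}

\subsection{The main construction}
From now on $C_I=C_I(\cD)$ and $C=\bigoplus_IC_I$. Note that $C_I=\cB^{J(I)}\otimes F$ is an irreducible $\cD(U_I)$-module.

\begin{thm}\label{instanton}
There is an operator $d_n$ on $C$ with the following properties.

(1) It is zero on $C_I$ unless $n\in I$ and $1\notin I$. In that case it maps $C_I$ to $C_{I'}$, where $I'$ is obtained by replacing $n$ with $1$. It commutes with the action of $\Gamma(X,\cD)$, hence with $\fH$, and increases $R$ by $1$.

(2) The operator $d=d_{cl}+d_n$ satisfies $d^2=0$.

(3) The cohomology $\cH=H(C,d)$ is the limit of a spectral sequence of $\fH$-modules that begins with $H^\bullet(X,\cD)$ and degenerates after finitely many steps.

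(4) $\cH$ is an integrable $\fH$-module.
\end{thm}

We call $\cH=\cH_{N_1N_2N_3}$ the \emph{corrected cohomology} of $\cD$.

\subsection{Proof of Theorem \ref{instanton}}

\subsubsection{Rotation}
We begin with a gluing lemma.

\begin{lem}\label{glue}
Let $Z$ be an irreducible variety and $\cA$ a sheaf of vertex superalgebras on $Z$ that is locally of the form $\cD^{ch}_V\otimes\cB'\otimes F$, where $V$ is open in an affine space and $\cB'$ is a $\beta\gamma$-system. Then an $\cA$-module that is locally isomorphic to $\cA$ is isomorphic to $\cA$.
\end{lem}

\begin{proof}
A local endomorphism of the module $\cA$ is determined by the image of the vacuum. This image is annihilated by $a_{(r)}$, $r\geq0$, for all the free generators $a$, so it is a constant. The transition functions of our module thus form a cocycle with values in the constant sheaf $\CC^*$. On an irreducible space this sheaf is flabby.
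\end{proof}

Let $c\in G$ be the cyclic permutation $i\mapsto i+1$, $n\mapsto1$. It gives isomorphisms $c:\cD(U_I)\to\cD(U_{cI})$. Let $\sigma$ be the spectral flow defined by the global current $h=E_{nn}$.

\begin{prop}\label{rotation}
There is a linear automorphism $\tau$ of $C$ with $\tau C_I=C_{cI}$ such that

(i) $\tau\, a^\sigma(z)=(ca)(z)\,\tau$ on $C_I$ for all $a\in\cD(U_I)$;

(ii) $\tau d_i=d_{i+1}\tau$ for $1\leq i\leq n-2$;

(iii) $\tau e_i=e_{i+1}\tau$ and $\tau f_i=f_{i+1}\tau$ for $1\leq i\leq n-1$;

(iv) $\tau$ preserves $R$;

(v) on each $C_I$, the operator $\tau^nd_1\tau^{-n}$ is a non-zero multiple of $d_1$.
\end{prop}

\begin{proof}
Let $X'_I=c^{-1}X_{cI}\subset U_I$. These are the Schubert cells for the order $n<1<\cdots<n-1$. Let $C'=\bigoplus_IC'_I$ be their Cousin complex, and let $d_i'$, $i\leq n-2$, be the component of its differential that replaces $i$ with $i+1$. The action of $c$ identifies $C'_I$ with $C_{cI}$ and $d'_i$ with $d_{i+1}$. To obtain (i) and (ii), it suffices to find isomorphisms of $\cD(U_I)$-modules $\sigma C_I\simeq C'_I$ that take $d_i$ to $d_i'$ for $i\leq n-2$.

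The fixed locus of $h$ on $X$ has two components. The component $Z_0\simeq\Gr(k,n-1)$ meets the charts with $n\notin I$, and $Z_1\simeq\Gr(k-1,n-1)$ meets those with $n\in I$. The maps $d_i$, $i\leq n-2$, do not mix these two classes of subsets, so we can treat the components separately.

Let $Z$ be one of them and $Y$ the union of the charts that meet it. In such a chart $Z$ is cut out by the coordinates that involve the index $n$; call them normal. They all have the same $h$-weight, which is $1$ for $Z_0$ and $-1$ for $Z_1$. Taking the limit along the flow of $h$ therefore defines a map $p:Y\to Z$ with $p^{-1}(U_I\cap Z)=U_I$. Let $\cA=p_*(\cD|_Y)$, and let $\cA'$ be the only non-zero local cohomology sheaf of $\cD$ along $Z$. Over $V=U_I\cap Z$ we have
\[
\cA=\cD^{ch}_V\otimes\cB'\otimes F,\qquad \cA'=\cD^{ch}_V\otimes\cB'^{\,J}\otimes F,
\]
where $\cB'$ is the $\beta\gamma$-system of the normal coordinates and $J$ is the set of all of them. By \eqref{wakimoto}, $h\in\cB'\otimes F$. Now sect.~\ref{flow} and Lemma~\ref{glue} give isomorphisms of sheaves of $\cA$-modules
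\begin{equation}\label{sheafiso}
\sigma\cA\simeq\cA'\ \text{ on }Z_0,\qquad \sigma\cA'\simeq\cA\ \text{ on }Z_1 .
\end{equation}

The Schubert cells of $Z$ are $Z_I=X_I\cap Z=X_I'\cap Z$. For $Z_0$ we have $X_I=p^{-1}Z_I$ and $X'_I=Z_I$. The higher direct images of $\cD$ under $p$ vanish, so the parts of $C$ and $C'$ under consideration are the Cousin complexes on $Z_0$ of $\cA$ and $\cA'$ respectively, up to a shift of degree. For $Z_1$ we have $X_I=Z_I$ and $X_I'=p^{-1}Z_I$, and the roles of $\cA$ and $\cA'$ are exchanged. A shift can only change the sign of the differential, which is corrected by the factor $(-1)^{\ell(I)}$. Thus \eqref{sheafiso} induces the desired isomorphisms.

Assertion (iii) is (i) applied to the currents $E_{ij}$, $i\neq j$, for which $E_{ij}^\sigma(z)=z^{\delta_{in}-\delta_{jn}}E_{ij}(z)$.

To prove (iv), apply (i) to $a=w_I\varpi$. Since $\varpi$ is $L$-invariant, $ca=w_{cI}\varpi$. Since $B_m(E_{ii},\mathrm{Id})=N$, the scalar $h_1a$ is $l$ if $n\in I$ and $-k$ otherwise. So $\tau$ changes $\varpi_0$ by $l$ or $-k$. On the other hand, $\ell(cI)-\ell(I)$ is $-l$ in the first case and $k$ in the second.

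It remains to prove (v). Let $\sigma^{\mathrm{Id}}$ be the spectral flow by the identity matrix. It does not affect $\beta$ and $\gamma$, so Lemma~\ref{glue} gives an isomorphism $\sigma^{\mathrm{Id}}\cD\simeq\cD$ on $X$. The latter induces an operator $T$ on $C$ that commutes with $d_1$. Applying (i) $n$ times to the free generators, we see that $\tau^n$, like $T$, is an isomorphism $\sigma^{\mathrm{Id}}C_I\to C_I$. By Schur's lemma the two are proportional on each $C_I$.
\end{proof}

Now define
\begin{equation}\label{dn}
d_n=\tau d_{n-1}\tau^{-1}.
\end{equation}
If $a$ is a global section, then the modes of $a^\sigma(z)$ are linear combinations of modes of global sections, so they commute with $d_{n-1}$. Hence Theorem~\ref{instanton}(1) follows from (i) and (iv). Note also that, by (ii),
\begin{equation}\label{around}
\tau d_n\tau^{-1}=\tau^nd_1\tau^{-n}.
\end{equation}

\subsubsection{The square of $d$ for $n\geq3$}
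The source and the target of a component of $d_id_j$, $i,j<n$, determine the pair $\{i,j\}$. So $d_{cl}^2=0$ means that
\[
d_id_j+d_jd_i=0,\qquad 1\leq i,j\leq n-1 .
\]
The product $d_{n-1}d_{n-2}$ is zero on $C_I$ if $n-1\in I$, and $d_{n-2}d_{n-1}$ is zero if $n-1\notin I$. Their sum being zero, both vanish.

Conjugation by $\tau$ shows that $d_n$ anticommutes with $d_2,\dots,d_n$ and that $d_nd_{n-1}=d_{n-1}d_n=0$. Conjugate the last equalities once more. By \eqref{around} and (v), we obtain $d_1d_n=d_nd_1=0$. Therefore $d^2=0$.

\subsubsection{The square of $d$ for $n=2$}
It is enough to prove that $d_2d_1=0$, for conjugation by $\tau$ then gives $d_1d_2=0$. We use the screening operator of \cite{FMS}.

Write $U_1,U_2$ for the two charts, and $\beta,\gamma$ for the generators on $U_2$. Let
\[
\Pi=\cD(U_1\cap U_2)=\cB[\gamma^{-1}]\otimes F.
\]
Then $C_{\{1\}}=\cD(U_1)$, $C_{\{2\}}=\Pi/\cD(U_2)$, and $d_1$ is the obvious map, with kernel $\Gamma(X,\cD)$. In this subsection let $\sigma$ denote the flow by $h=E_{11}$, so that $\gamma^\sigma(z)=z\gamma(z)$. By Proposition~\ref{rotation}(i), $c\tau^{-1}$ is an isomorphism of $\cD(U_2)$-modules $C_{\{2\}}\to\sigma\cD(U_2)$. By \eqref{dn}, it identifies the kernel of $d_2$ with $\Gamma(X,\cD)$. So we have to show that the composition
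\[
\eta:\ \Pi\longrightarrow\Pi/\cD(U_2)\stackrel{\sim}{\longrightarrow}\sigma\cD(U_2)\subset\sigma\Pi
\]
maps $\cD(U_1)$ into $\cD(U_1)$.

Choose an isomorphism $\phi:F\to\sigma F$ and let $v=\phi(1)$. On $U_2$ we have $h={:}\gamma\beta{:}+\sE_{22}$. Hence $v$ is a highest weight vector of weight $(0,-N)$ for the untwisted action of $\widehat\fl$. It spans the fiber of a subsheaf $\cV_{(0,-N)}=\cO(N)$ of $\cD$. Since $N\geq1$, the section $\gamma\otimes v$ is global. Put $\partial'=\partial+h_{-1}$ and
\[
\eta'(b)=\Res_z\,e^{z\partial'}b^\sigma(-z)(\gamma\otimes v),\qquad b\in\Pi .
\]
This map clearly preserves $\cD(U_1)$. We claim that it is a non-zero multiple of $\eta$.

Indeed, $\eta'=\eta_0\otimes\phi$, where $\eta_0(b)=\Res_ze^{z\partial'}b^\sigma(-z)\gamma$ for $b\in\cB[\gamma^{-1}]$. The map $\eta_0$ is the zero mode of the element $(0,\gamma)$ of the square zero extension $\cB[\gamma^{-1}]\oplus\sigma\cB[\gamma^{-1}]$, so it is a derivation. One computes
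\[
\eta_0(\gamma)=0,\qquad \eta_0(\beta)=\partial'1-\beta_{-1}\gamma=0,\qquad \eta_0(\gamma^{-1})=-1 .
\]
Thus $\eta_0$ is $\cB$-linear, vanishes on $\cB$, and induces an isomorphism of irreducible modules $\cB[\gamma^{-1}]/\cB\to\sigma\cB$. The claim follows from Schur's lemma. Theorem~\ref{instanton}(2) is proved.

\subsubsection{Integrability}
The operator $d_{cl}$ preserves $\varpi_0$, and $d_n$ increases it by $n$. Filter $C$ by the eigenvalues of $\varpi_0$. Since $0\leq\ell\leq kl$, the filtration is finite, of uniformly bounded length, on each eigenspace of $R$. This gives the spectral sequence of assertion (3).

By Lemma~\ref{coherent}, the operators $e_i,f_i$, $i<n$, are locally nilpotent on $H^\bullet(X,\cD)$. Hence they are locally nilpotent on $\cH$.

Now write
\[
d=\tau d_{cl}\tau^{-1}+d_1
\]
and filter $C$ by the eigenvalues of $\tau\varpi_0\tau^{-1}$. The first summand preserves them. The second increases them by $n$, according to \eqref{around} and (v). By (iv), the filtration is again finite on each eigenspace of $R$. The new spectral sequence begins with $H^\bullet(X,\cD)$ transported by $\tau$, and (iii) shows that $e_n$ and $f_n$ are locally nilpotent there. So $\cH$ is integrable over $\widehat\fg$. Over the other two summands of $\fH$ the complex $C$ itself is integrable. The proof of Theorem~\ref{instanton} is complete. $\qed$

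\section{Triality}

\subsection{The space of chiral states}\label{results}

\subsubsection{Statements}
Recall the set $\Sigma\subset P_{N_1}\times P_{N_2}\times P_{N_3}$ of sect.~\ref{intro-sheaves}. For $\bla\in P_{N_1}\times P_{N_2}\times P_{N_3}$, let $A_i\subset\ZZ/N$ be the set of residues that do not occur among the $\la_j-j$ with $j$ in the $i$-th block. It has $N-N_i$ elements, and
\[
\bla\in\Sigma\quad\Longleftrightarrow\quad\ZZ/N=A_1\sqcup A_2\sqcup A_3 .
\]
Call a triple of residues \emph{descending} if it has representatives $u_1>u_2>u_3>u_1-N$. For $\bla\in\Sigma$ put
\[
r(\bla)=\frac1N\#\{\text{descending triples in }A_1\times A_2\times A_3\},\qquad
\Delta(\bla)=\sum_{i=1}^3\Delta_{N_i}(\la^i).
\]

\begin{thm}\label{main}
(1) An integrable module $\LL(\bla)$ is a composition factor of $H^\bullet(X,\cD)$ if and only if $\bla\in\Sigma$. It then occurs exactly once, with R-charge $r(\bla)$ and parity $2\Delta(\bla)-r(\bla)$.

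(2) Suppose that an integrable module is obtained from $H^\bullet(X,\cD)$ by passing, finitely many times, to the cohomology of an $\fH$-linear differential. Then it is isomorphic to $\bigoplus_{\bla\in\Sigma}\LL(\bla)$.

(3) In particular,
\[
\cH_{N_1N_2N_3}\simeq\bigoplus_{\bla\in\Sigma}\LL(\bla),
\]
and $R$ acts on $\LL(\bla)$ as $r(\bla)$.
\end{thm}

\begin{cor}\label{triality}
(1) If $N_i<N$ for all $i$, then there are isomorphisms of $\fH$-modules
\[
\cH_{N_1N_2N_3}\simeq\cH_{N_2N_3N_1}\simeq\cH_{N_3N_1N_2}
\]
that preserve conformal weight, R-charge and parity.

(2) $\cH_{N_1N_2N_3}=0$ if and only if $N_2>N_1+N_3$.

(3) Each non-integrable composition factor of $H^\bullet(X,\cD)$ occurs equally often with either parity. Hence the elliptic genus is
\[
\sum_i(-1)^i\sch H^i(X,\cD)=\sum_{\bla\in\Sigma}(-1)^{2\Delta(\bla)-r(\bla)}\ch\LL(\bla).
\]
\end{cor}

\begin{rem}
If $N_2\leq N$, the largest R-charge in $\cH$ is $\prod_i(N-N_i)/N$. This is one third of the right-moving central charge in \cite[(2.10)]{GGP2}, as one expects of the chiral primaries of an $\mathcal N=2$ theory.
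\end{rem}

\subsubsection{Example: the projective line}
Let $N_1=N_2=N_3=2$ and $N=3$. An element of $P_2$ is determined by $s=|\la|\in\ZZ$. The module $\LL_2(\la)$ has a top component of dimension $1$ for even $s$ and $2$ for odd $s$. Its conformal weight is $0$ for $s=0$, $1/3$ for $s=\pm1,\pm2$, $1$ for $s=\pm3$, and is greater than $1$ otherwise. The set $A_i$ consists of the residue $i-1-s_i$.

There are two sectors. If $s_1\equiv s_2\equiv s_3$ modulo $3$, then $r=0$. This sector is even, and its weight $1$ component has dimension $3\cdot8+2\cdot27=78$. If $(s_1,s_2,s_3)$ is congruent to a cyclic permutation of $(0,2,1)$, then $r=1/3$. This sector is odd, and it begins in weight $2/3$ with a space of dimension $3\cdot9=27$. These are the dimensions required by the $E_6$ symmetry of \cite{GGP2}.

\subsection{Proofs}

\subsubsection{Proof of Theorem \ref{main}}
By \eqref{decomp} and Theorem~\ref{bott}, the multiplicity of an integrable $\LL(\bla)$ is the number of $\mu\in(P_k\times P_l)\cap(S_n\cdot\la^2)$ that satisfy \eqref{halves}. Subtract $j$ from the $j$-th entry of the sequence $(\la^1,\mu',\mu'',\la^3)$, and denote the middle entries by
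\[
x_j=\mu_j-j-N_1,\qquad 1\leq j\leq n.
\]
Condition \eqref{halves} says that each half of the new sequence is a complete system of residues. That is, $x_1,\dots,x_k$ represent $A_1$ and $x_{k+1},\dots,x_n$ represent $A_3$. The condition $\mu\in S_n\cdot\la^2$ says that the $x_j$ are a permutation of the numbers $\la_j-j$ of the middle block, which represent the complement of $A_2$.

So $\mu$ can exist only if $\bla\in\Sigma$. Conversely, if $\bla\in\Sigma$, then there is exactly one $\mu$: list the numbers that represent $A_1$ in decreasing order, and then those that represent $A_3$.

Let us compute the R-charge. The cohomological degree $\ell$ is the number of pairs $i\leq k<j$ with $x_i<x_j$. Also
\[
\sum_{i\leq k<j}(x_i-x_j)=l|\mu'|-k|\mu''|+\frac{kln}{2}=N\varpi_0+\frac{kln}2 .
\]
Denote by $[x]$ the least non-negative residue of $x$. Since $-N<x_i-x_j<N$, we obtain
\[
\sum_{u\in A_1,\,v\in A_3}[u-v]=N(\varpi_0+\ell)+\frac{kln}2=NR+\frac{kln}{2}.
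\]
The left hand side counts the triples $(u,t,v)$ with $u\in A_1$, $v\in A_3$ and $t$ in the cyclic interval $\{v+1,\dots,u\}$. There are $l\cdot k(k+1)/2$ of them with $t\in A_1$ and $k\cdot l(l-1)/2$ with $t\in A_3$, which makes $kln/2$. The rest are the descending triples in $A_1\times A_2\times A_3$. Hence $R=r(\bla)$. The parity is given by \eqref{parity}, and (1) is proved.

To prove (2), fix $\la^1$, $\la^3$ and an integer $t$. Consider the $\widehat\fg$-module
\[
M=\bigoplus_\mu H^\bullet(X,\cW_\mu),
\]
where $\mu$ satisfies \eqref{halves} and $|\mu|=t$. The space $H^\bullet(X,\cD)$ is the direct sum of the modules $\LL_{N_1}(\la^1)\otimes M\otimes\LL_{N_3}(\la^3)$. Since $t$ is the eigenvalue of $\mathrm{Id}\in\fg$, an $\fH$-linear differential amounts to a $\widehat\fg$-linear differential $\delta$ on each $M$. The function $\Delta_n(\mu)$ tends to infinity, so $M\in\cO_n$.

By (1), $M$ has at most one integrable composition factor, counted with multiplicity. Indeed, $A_1$ and $A_3$ determine $A_2$. The numbers $\la_j-j$ of the middle block are then $n$ consecutive elements of a given subset of $\ZZ$, so they are determined by their sum. The formula
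\[
[H(M,\delta):\LL_n(\la)]=[M:\LL_n(\la)]-2[\operatorname{Im}\delta:\LL_n(\la)]
\]
shows that this factor survives in the cohomology, and likewise at all later steps. The final module is integrable, so it has no other composition factors. It is therefore irreducible or zero, which proves (2).

Assertion (3) follows from (1), (2) and Theorem~\ref{instanton}. There is no extension problem, because the limit of the spectral sequence is irreducible or zero for each $(\la^1,\la^3,t)$. $\qed$

\subsubsection{Proof of Corollary \ref{triality}}
Passing from $(\la^1,\la^2,\la^3)$ to $(\la^2,\la^3,\la^1)$ decreases the position of every entry by $N_1$ modulo $2N$. So it replaces $(A_1,A_2,A_3)$ with $(A_2+N_1,A_3+N_1,A_1+N_1)$. This preserves the condition $\bla\in\Sigma$ and the numbers $r(\bla)$ and $\Delta(\bla)$, which gives (1).

The inequality $N_2>N_1+N_3$ means that $N_2>N$, and then $P_{N_2}=\emptyset$. Otherwise $0\in\Sigma$. This gives (2).

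The differentials of the spectral sequence of Theorem~\ref{instanton} preserve $\Delta$, by Theorem~\ref{bott}(1), and increase $R$ by $1$. They are odd by \eqref{parity}. Each of them thus removes composition factors in pairs of opposite parity, and no non-integrable factor survives. This gives (3). $\qed$

\end{document}
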